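\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\qed}{\hfill\rule{2mm}{3mm}\par\vspace{3mm}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\large\bf A short proof of singularity and H\"older continuity\\
for the superprocess under a stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lee, Mueller and Xiong on the
superprocess under a stochastic flow: its states are singular for $d>1$,
while for $d=1$ they have a H\"older continuous density which solves a
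stochastic partial differential equation (SPDE). Singularity is read off
from a submartingale. For $d=1$, the common noise is removed by the flow of
an ordinary differential equation, and one energy inequality then yields both
the density and its regularity. The proof needs no smoothness of the initial
measure, and it gives H\"older continuity in time as well.
\end{abstract}

\section{Introduction}

Branching particle systems whose members are moved by a common noise go back
to Wang \cite{W} and to Skoulakis and Adler \cite{SA}. In the model of
\cite{SA}, the particles branch critically, and the $i$th one follows
\[
d\eta_i=b(\eta_i)dt+\sigma_1(\eta_i)dW+\sigma_2(\eta_i)dB_i ,
\]
with independent $d$-dimensional Brownian motions $W,B_1,B_2,\dots$. We work
under the usual condition (BC): {\em $b,\sigma_1,\sigma_2$ and their
derivatives up to order two are bounded, $\sigma_1\in C^3_b$, and
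$\sigma_2^T\sigma_2$ is uniformly positive definite.} Put
\[
a=\sigma_1\sigma_1^T+\sigma_2\sigma_2^T,\qquad
L=\frac12\sum_{i,j}a^{ij}\partial^2_{ij}+\sum_ib^i\partial_i .
\]
The high-density limit $X$ solves the following martingale problem (MP) in a
filtration $(\cF_t)$: $X_0=\mu$, and for $\phi\in C^2_c(\RR^d)$,
\begin{equation}\label{mp}
M_t(\phi)=\ip{X_t,\phi}-\ip{\mu,\phi}-\int_0^t\ip{X_s,L\phi}ds
\end{equation}
is a continuous martingale with
\begin{equation}\label{qv}
\ip{M(\phi)}_t=\int_0^t\Big(\ip{X_s,\phi^2}
+|\ip{X_s,\sigma_1^T\nabla\phi}|^2\Big)ds .
\end{equation}
As in Xiong \cite{X}, the initial measure need only be {\em tempered}: for
some $\lambda\ge0$,
\[
\ip{\mu,\rho}<\infty,\qquad\mbox{where }\rho(x)=e^{-\lambda\sqrt{1+|x|^2}}.
\]
A solution is understood to be a continuous process of tempered measures,
that is, $\rho X_t$ is a finite measure depending weakly continuously on $t$.
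We use nothing about $X$ beyond this definition.

Lee, Mueller and Xiong \cite{LMX} studied the states of this process. For
$d=1$ they obtained the density from a second moment formula, and its
H\"older continuity from Krylov's $L_p$-theory together with a moment dual.
For $d>1$ they used a snake representation. The last step of that argument
takes the range of a continuous curve to be Lebesgue-null, which does not
follow from continuity; the journal version of \cite{LMX} concerns $d=1$.
For the related equation of Dawson, Vaillancourt and Wang \cite{DVW}, joint
H\"older continuity was proved by Li, Wang, Xiong and Zhou \cite{LWXZ}, and
with the sharp indices by Hu, Lu and Nualart \cite{HLN}. Both papers estimate
the increments of a random heat kernel, the first by $L_p$-theory and the
second by Malliavin calculus. Our aim is to prove the theorem of \cite{LMX}
without any of these tools.

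Section 2 compares the Laplace functional of $X$ with the solution of a
deterministic equation, and deduces compact support and singularity. Section
3 constructs the density $X(t,x)$ for $d=1$ and derives the equation
\begin{equation}\label{spde}
\partial_tX=L^*X-\partial_x(\sigma_1X)\dot W_t+\sqrt X\,\dot B_{tx}.
\end{equation}
Section 4 proves H\"older continuity. Altogether we obtain the following.

\begin{thm}\label{main}
Assume (BC) and let $\mu$ be tempered.\\
i) For $d>1$ and each $t>0$, the measure $X_t$ is a.s.\ singular with respect
to Lebesgue measure.\\
ii) For $d=1$, almost surely $X_t$ has a density $X(t,\cdot)$ for every $t>0$.
On an extension of the probability space there are a Brownian motion $W$ and
an independent Brownian sheet $B$ for which (\ref{spde}) holds against all
test functions in $C^2_c(\RR)$.\\
iii) Almost surely this density is locally H\"older continuous on
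$(0,\infty)\times\RR$, with every index below $\frac12$ in $x$ and every index
below $\frac14$ in $t$. If $\mu$ is finite, then for each $t>0$ and
$\kappa\in(0,\frac12)$, the norm $\|X(t,\cdot)\|_{C^\kappa(\RR)}$ is a.s.\
finite.
\end{thm}

This contains Theorem 1.1 of \cite{LMX}. Part iii) of that theorem gives the
index $\frac12-2\epsilon$ in $x$ for a.e.\ $t$, when $\mu$ has a bounded heat
extension and lies in the Bessel potential space $H_p^{1/2-\epsilon-2/p}$,
with $0<\epsilon<\frac14$ and $p>1/\epsilon$. Neither assumption is needed
here. For infinite $\mu$, H\"older continuity has to be understood locally
even under those assumptions; see Remark \ref{infinite}.

Let us describe the idea for $d=1$. It is pointed out in \cite{LMX} that the
convolution method of Konno and Shiga \cite{KS} breaks down at the $\dot W$
term of (\ref{spde}). But $W$ is scalar, so this term disappears when we move
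space along the vector field $-\sigma_1$ for the time $W_t$. Given $W$, the
moved process $Y$ is a superprocess with a uniformly elliptic, time-dependent
generator. We then do not estimate increments of its heat kernel. An
integration by parts and Burkholder's inequality show that
\[
\mbox{every $L^p$ norm of }\ip{Y_t,f}\mbox{ is at most }C\|f\|_{H^{-1}} .
\]
Since $\delta_x\in H^{-1}(\RR)$, there is a density. Since
$\|\delta_x-\delta_y\|_{H^{-1}}\le|x-y|^{1/2}$, it is H\"older continuous.

The change of variable is that of Doss \cite{D} and Sussmann \cite{S}. It is
a special case of Kunita's stochastic characteristics \cite{K}, which Agresti,
Sauerbrey and Veraar \cite{ASV} have used to prove H\"older estimates for
SPDEs with transport noise. It relies on having a single vector field, so we
make no claim about the equation of \cite{DVW}. Conditioning on $W$ is taken
from \cite{X} and \cite{LWXZ}. The energy inequality is of classical type, and
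the passage from moments to continuity follows \cite{KS}. For $d>1$, the idea
of proving singularity by comparing Laplace functionals appears in Hong and
Xiong \cite{HX} and in Cheng, Hong and Yao \cite{CHY}, for an environment which
acts on the branching. They reduce the question to super-Brownian motion,
whose singularity goes back to Dawson and Hochberg \cite{DH}. We include a
direct argument for general $L$.

\section{Comparison of Laplace functionals}

We first record the two facts on parabolic equations that will be used. Let
$\varphi_t$ be the centered normal density with covariance $tI$. Call a
function $u$ on $[0,t]\times\RR^d$ {\em regular} if $u$, $\partial_su$,
$\nabla u$ and $\nabla^2u$ are continuous and are $O(e^{-k|x|})$ for every
$k$. The letter $C$ denotes constants which may change from line to line.

\medskip\noindent
{\bf (F1)} (\cite[Chapters 1, 2]{F}, \cite[Chapter IV]{LSU}.) Let $A_s$,
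$0\le s\le T$, be a uniformly elliptic second order operator whose coefficients,
including that of order zero, are bounded and uniformly H\"older continuous in
$(s,x)$. It has a fundamental solution $\Gamma$, which satisfies the
Chapman--Kolmogorov equation and
\begin{equation}\label{gauss}
0\le\Gamma(s,x;t,y)\le C\varphi_{C(t-s)}(x-y),\qquad 0\le s<t\le T .
\end{equation}
For $f\in C_c^\infty$, the function $u_s(x)=\int\Gamma(s,x;t,y)f(y)dy$ is the
unique bounded solution of
\begin{equation}\label{back}
\partial_su+A_su=0,\qquad u_t=f,
\end{equation}
and it is regular. (The decay is the Schauder estimate applied to
$e^{k\sqrt{1+|x|^2}}u$.)

\medskip\noindent
{\bf (F2)} (\cite[Theorem V.8.1]{LSU}.) For $0\le f\in C_c^\infty$, the equation
\begin{equation}\label{ll}
\partial_sv=Lv-\tfrac12v^2,\qquad v_0=f
\end{equation}
has a bounded, nonnegative, uniformly H\"older continuous classical solution
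on $[0,T]\times\RR^d$.

\medskip
By (F1) with zero order coefficient $-v/2$, this solution is regular. By
Duhamel's formula, $v_t\le P_{t-s}v_s$, where $P$ is the semigroup of $L$.

The MP extends to further test functions in the usual way (compare
\cite[Proposition II.5.7]{P}). Multiplying by cutoffs $\chi(x/n)$ shows that
$M(\phi)$ is a local martingale satisfying (\ref{qv}) whenever
$\phi/\rho\in C^2_b$. If $u$ is regular, freezing its time variable on the
intervals of finer and finer partitions shows that
\begin{equation}\label{timedep}
\ip{X_s,u_s}-\ip{\mu,u_0}-\int_0^s\ip{X_r,(\partial_r+L)u_r}dr
\end{equation}
is a continuous local martingale, whose bracket is (\ref{qv}) with $u$ in place
of $\phi$. In both cases the approximating local martingales converge pathwise,
uniformly in time, and so their brackets converge in probability.

\begin{lemma}\label{comp}
If $v$ solves (\ref{ll}), then
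$\EE\big(1-e^{-\ip{X_t,f}}\big)\le\ip{\mu,v_t}$.
\end{lemma}
Proof: By (\ref{timedep}), $\ip{X_s,v_{t-s}}$ has drift
$\frac12\ip{X_s,v_{t-s}^2}$. By It\^o's formula and (\ref{qv}), the bounded
process $Z_s=\exp(-\ip{X_s,v_{t-s}})$ has drift
\[
\tfrac12Z_s\,|\ip{X_s,\sigma_1^T\nabla v_{t-s}}|^2\ge0 .
\]
So it is a submartingale, and $\EE Z_t\ge Z_0\ge1-\ip{\mu,v_t}$. \qed

The first consequence is needed only for the last assertion of Theorem
\ref{main}. We use a barrier, as Iscoe \cite{I} did for super-Brownian motion.

\begin{cor}\label{compact}
For finite $\mu$ and $t>0$, the support of $X_t$ is a.s.\ bounded.
\end{cor}
Proof: Let $R\ge1$ and $q(x)=R^2-|x|^2$. On the ball $|x|<R$,
\[
Lq^{-2}=(2\,{\rm tr}\,a+4b\cdot x)q^{-3}+12(x^Tax)q^{-4}\le KR^3q^{-4},
\]
with $K$ independent of $R$. So $V_R=2KR^3q^{-2}$ satisfies
$LV_R\le\frac12V_R^2$ there. Set $V_R=\infty$ off the ball. If $f$ vanishes on
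the ball, then $v\le V$ both for $V=V_R$ and for $V=2/s$. Otherwise $v-V$ would
attain a positive maximum over $0<s\le t$, and at that point
\[
0\le(\partial_s-L)(v-V)\le-\tfrac12(v^2-V^2)<0 .
\]
Letting $f$ increase to $\infty$ on $\{|x|>R\}$ in Lemma \ref{comp}, we get
\[
\PP\big(X_t(|x|>R)>0\big)\le\ip{\mu,V_R\wedge(2/t)} .
\]
As $R\to\infty$, $V_R\to0$ pointwise, so the right side tends to $0$. \qed

From now on, fix a smooth probability density $h$ supported in the unit ball,
and write $h_{z,r}(x)=r^{-d}h((x-z)/r)$. The next proof is a quantitative form
of the observation of Brezis and Friedman \cite{BF} that, for $d\ge2$,
quadratic absorption destroys a point mass instantly.

\begin{cor}\label{sing}
Part i) of Theorem \ref{main} holds.
\end{cor}
Proof: Fix $z$ and $t>0$. Let $v$ solve (\ref{ll}) with $f=h_{z,r}$, $r\le1$,
and put $m(s)=\int v_s\,dx$. Constants below do not depend on $r$. By (BC),
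$L^*1$ is bounded by some $K$, so $m'\le Km-\frac12\|v_s\|_2^2$. As $m(0)=1$,
this gives
\begin{equation}\label{mass}
m(t)\le Cm(s)\quad(s\le t),\qquad\int_0^t\|v_s\|_2^2\,ds\le C .
\end{equation}
Since $h_{z,r}\le C\varphi_{r^2}(\cdot-z)$, the bound (\ref{gauss}) gives
\begin{equation}\label{dom}
v_s\le P_sh_{z,r}\le C\varphi_{Cs+r^2}(\cdot-z).
\end{equation}
Apply H\"older's inequality to $v=v^{2/3}v^{1/3}$:
\[
m(s)^3\le\|v_s\|_2^2\Big(\int v_s^{1/2}dx\Big)^2
\le C(s+r^2)^{d/2}\|v_s\|_2^2 .
\]
Together with (\ref{mass}), this yields
\[
m(t)^3\int_0^t\frac{ds}{(s+r^2)^{d/2}}\le C .
\]
For $d\ge2$ the integral diverges as $r\to0$. Hence $m(t)\to0$, for every
$t>0$. It follows that $v_t\le P_{t/2}v_{t/2}\le Cm(t/2)\to0$. Also
$v_t\le C\rho$ by (\ref{dom}), so $\ip{\mu,v_t}\to0$. By Lemma \ref{comp},
$\ip{X_t,h_{z,r}}\to0$ in probability.

Thus $\liminf_n\ip{X_t,h_{z,1/n}}=0$ a.s.\ for each $z$. By Fubini's theorem,
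almost surely this holds for a.e.\ $z$. By Lebesgue's differentiation theorem,
the absolutely continuous part of $X_t$ vanishes. \qed

\section{The density and its SPDE for $d=1$}

Let $d=1$. We start by recovering the noises from the MP, by means of the
following general representation theorem.

\medskip\noindent
{\bf (F3)} Let $M^1,M^2,\dots$ be continuous square integrable martingales,
starting at $0$, with $\ip{M^j,M^k}_t=\int_0^t(e^j_s,e^k_s)_Hds$, where the
$e^k$ are predictable processes in a separable Hilbert space $H$. Then an
extension of the filtered probability space carries a cylindrical Brownian
motion $\mathbf B$ on $H$ such that $M^k_t=\int_0^t(e^k_s,d\mathbf B_s)_H$ for
all $k$. (This is \cite[Theorem 8.2]{DZ}, applied on successive time intervals
to the $\ell^2$-valued martingale $(c_kM^k)_k$ with small $c_k>0$.)

\medskip
The martingales $M(\phi)$ are square integrable. Indeed, $Z=\ip{X,\rho}$ has
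drift at most $CZ$ and bracket rate at most $C(1+Z^2)$. So by stopping and the
inequalities of Burkholder and Gronwall,
\begin{equation}\label{totalmass}
\EE\sup_{t\le T}Z_t^p<\infty\qquad\mbox{for all }p,T<\infty .
\end{equation}
Fix a countable set $\cD\subset C^2_c(\RR)$ such that each element of
$C^2_c(\RR)$ is the $C^2$ limit of a sequence in $\cD$ with uniformly bounded
supports.

\begin{lemma}\label{noise}
Let $J_s:L^2(X_s)\to L^2(\RR)$ be a linear isometry for a.e.\ $(s,\omega)$,
with $J_s\phi$ predictable for $\phi\in C_c(\RR)$. On an extension there are an
$(\cF_t)$-Brownian motion $W$ and an independent $(\cF_t)$-Brownian sheet $B$
such that, for $\phi\in C^2_c(\RR)$,
\begin{equation}\label{rep}
M_t(\phi)=\int_0^t\ip{X_s,\sigma_1\phi'}dW_s
+\int_0^t\!\!\int_\RR J_s\phi(y)\,B(ds\,dy).
\end{equation}
Moreover, such isometries always exist.
\end{lemma}
Proof: Take $H=\RR\oplus L^2(\RR)$ and
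$e_s(\phi)=(\ip{X_s,\sigma_1\phi'},J_s\phi)$. By (\ref{qv}) and polarization,
(F3) applies to $M(\phi)$, $\phi\in\cD$. The two components of $\mathbf B$ give
$W$ and $B$, and (\ref{rep}) extends from $\cD$ by approximation.

For existence, let $F_s$ be the right continuous distribution function of $X_s$
with $F_s(0)=0$, and let $Q_s(y)=\inf\{x:F_s(x)\ge y\}$. On $\{|Q_s|<\infty\}$,
the map $Q_s$ carries Lebesgue measure to $X_s$. So we can take
$J_s\phi=\phi\circ Q_s$, with $\phi(\pm\infty)=0$. \qed

Fix $T>0$, and take $W$ and $B$ from this last choice of $J$. We now remove $W$.
Let $\psi_\theta$, $\theta\in\RR$, be the flow
\[
\partial_\theta\psi_\theta(x)=-\sigma_1(\psi_\theta(x)),\qquad\psi_0(x)=x .
\]
As $\sigma_1\in C^3_b$, each $\psi_\theta$ is a $C^3$ diffeomorphism with inverse
$\psi_{-\theta}$. For $\theta$ in a bounded set, the functions
\begin{equation}\label{flow}
\psi_\theta(x)-x,\quad\psi_\theta',\quad1/\psi_\theta',\quad\psi_\theta'',\quad
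\psi_\theta''',\quad\partial_\theta\psi_\theta,\quad\partial_\theta\psi_\theta',
\quad\partial_\theta\psi_\theta''
\end{equation}
are bounded uniformly in $x$, by Gronwall's inequality. In particular
$\rho\circ\psi_\theta$ is comparable to $\rho$. Therefore
\begin{equation}\label{defY}
\ip{Y_t,g}=\ip{X_t,(\rho g)\circ\psi_{W_t}}
\end{equation}
defines a weakly continuous process of finite measures, with $Y_0=\rho\mu$. Let
$\PP^w$ be a regular conditional law of $(Y_t)_{t\le T}$ given that $W$ is the
path $w$.

\begin{lemma}\label{remove}
For almost every $w$ there is an operator
$A_s=\alpha\partial_x^2+\beta\partial_x+\gamma$ as in (F1), with $\alpha'$ and
$\beta$ Lipschitz in $x$ uniformly in $s\le T$, such that the following holds.
Under $\PP^w$, for $g\in C^2_b(\RR)$,
\begin{equation}\label{mpY}
N_t(g)=\ip{Y_t,g}-\ip{Y_0,g}-\int_0^t\ip{Y_s,A_sg}ds
\end{equation}
is a continuous local martingale with bracket $\int_0^t\ip{Y_s,\rho g^2}ds$.
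\end{lemma}
Proof: Write $D=\sigma_1\partial_x$. Let $\phi(\theta,x)$ be a $C^2$ function
whose support in $x$ stays bounded for bounded $\theta$. Then, with $\phi$ and
its derivatives evaluated at $\theta=W_t$,
\begin{align}
d\ip{X_t,\phi}={}&\ip{X_t,L\phi+D\partial_\theta\phi
+\tfrac12\partial_\theta^2\phi}dt
+\ip{X_t,D\phi+\partial_\theta\phi}dW_t\nonumber\\
&+\int_\RR J_t\phi(y)\,B(dt\,dy).\label{ito}
\end{align}
For $\phi=\phi_1(\theta)\phi_2(x)$ this is (\ref{rep}) and It\^o's product rule.
The general case follows by stopping $W$ and approximating $\phi$ in $C^2$ by
polynomials times a fixed cutoff in $x$.

Take $\phi(\theta,\cdot)=(\rho g)\circ\psi_\theta$ with $g\in\cD$.
Differentiating $\psi_{\theta+\epsilon}=\psi_\theta\circ\psi_\epsilon$ at
$\epsilon=0$ gives $\partial_\theta\phi=-D\phi$. Hence the $dW$ term in
(\ref{ito}) vanishes, and the drift is $\ip{X_t,\tilde L\phi}$, where
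\[
\tilde L=L-\tfrac12D^2=\tfrac12\sigma_2^2\,\partial_x^2
+(b-\tfrac12\sigma_1\sigma_1')\partial_x .
\]
By the chain rule, $\tilde L\phi=(\rho A_tg)\circ\psi_\theta$ at $\theta=W_t$,
where
\[
A_tg=\frac{\alpha(\rho g)''+\beta_0(\rho g)'}{\rho},\qquad
\alpha=\tfrac12(\sigma_2\psi_\theta')^2\circ\psi_{-\theta},\qquad
\beta_0=(\tilde L\psi_\theta)\circ\psi_{-\theta}.
\]
The coefficients have the stated properties by (BC) and (\ref{flow}), because
$W$ is H\"older continuous on $[0,T]$ and $\rho'/\rho\in C_b^\infty$. Thus $N(g)$
is the last integral in (\ref{ito}), and its bracket rate is
$\ip{X_t,\phi^2}=\ip{Y_t,\rho g^2}$.

The $\sigma$-field $\cF_t$, the increments of $W$ after $t$, and the increments
of $B$ after $t$ are mutually independent. So $B$ remains a Brownian sheet, and
$N(g)$ a local martingale with the same bracket, in the filtration
$\cF_t\vee\sigma(W)$. Stop $N(g)$ and $N(g)^2-\ip{N(g)}$ when $|N(g)|+\ip{N(g)}$
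reaches $n$. This gives countably many bounded continuous martingales, all
functionals of $(W,Y)$. Since $W$ is known at time $0$, they are martingales
under $\PP^w$ for almost every $w$. Finally, pass from $\cD$ to $C^2_b$ by
approximation and cutoffs. \qed

Fix such a path $w$. Constants may now depend on $w$, $T$ and $\mu$, and we write
$\nm{\xi}_p=(\EE^w|\xi|^p)^{1/p}$. As in (\ref{totalmass}),
$\sup_{t\le T}\ip{Y_t,1}$ has all moments under $\PP^w$. Let $u$ solve
(\ref{back}). Extending (\ref{mpY}) as in (\ref{timedep}), and using $\rho\le1$,
we see that
\begin{equation}\label{mart}
\ip{Y_s,u_s},\ s\le t,\ \mbox{ is a $\PP^w$-martingale with bracket rate at most }
\ip{Y_s,u_s^2}.
\end{equation}

We shall estimate $u$ in $H^{-1}(\RR)$. The norm is given by
$\|f\|_{-1}^2=(f,(1-\partial_x^2)^{-1}f)$, where $(\cdot,\cdot)$ is the $L^2$
pairing. The operator $(1-\partial_x^2)^{-1}$ has kernel $\frac12e^{-|x-y|}$ and
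symbol $(1+\xi^2)^{-1}$. Hence
\begin{equation}\label{norms}
\|f\|_{-1}\le\|f\|_1,\qquad\|f\|_{-1}^2+\|f'\|_{-1}^2=\|f\|_2^2,\qquad
\|\delta_x-\delta_y\|_{-1}^2\le|x-y| .
\end{equation}

\begin{lemma}\label{energy}
Let $t\le T$ and $f\in C_c^\infty(\RR)$, and let $u$ solve (\ref{back}). Then
\[
\int_0^t\|u_s\|_2^2\,ds\le C\|f\|_{-1}^2,\qquad
\|u_s\|_\infty\le C(t-s)^{-3/4}\|f\|_{-1}.
\]
\end{lemma}
Proof: Let $k=(1-\partial_x^2)^{-1}u_s$. Then $k''=k-u_s$ and
$\|u_s\|_{-1}^2=\|k\|_2^2+\|k'\|_2^2$. We have
\[
A_s^*k=-\alpha u_s+(2\alpha'-\beta)k'+(\alpha+\alpha''-\beta'+\gamma)k,
\]
and all these coefficients are bounded. With $c=\inf\alpha>0$, it follows that
\[
\frac d{ds}\|u_s\|_{-1}^2=-2(u_s,A_s^*k)
\ge2c\|u_s\|_2^2-C\|u_s\|_2\|u_s\|_{-1}
\ge c\|u_s\|_2^2-C\|u_s\|_{-1}^2 .
\]
Multiply by $e^{Cs}$ and integrate to get the first bound. That bound provides
an $r\in[\frac{s+t}2,t)$ with $\|u_r\|_2^2\le C(t-s)^{-1}\|f\|_{-1}^2$. By
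(\ref{gauss}) and the Cauchy--Schwarz inequality,
$\|u_s\|_\infty\le C(r-s)^{-1/4}\|u_r\|_2$, which gives the second bound. \qed

The next lemma is the central estimate.

\begin{lemma}\label{moment}
For $p\ge1$ and $\tau\in(0,T)$ there is a constant $C$ such that
\[
\nm{\ip{Y_t,f}}_p\le C\|f\|_{-1},\qquad\tau\le t\le T,\quad f\in C_b\cap L^1 .
\]
\end{lemma}
Proof: Let $(S_p)$ be the weaker assertion that this holds for every $\tau$ with
$\|f\|_1$ on the right. By Fatou's lemma, either bound need only be checked for
$f\in C_c^\infty$. For $f\ge0$, (\ref{mart}) and (\ref{gauss}) give
$\EE^w\ip{Y_t,f}=\ip{Y_0,u_0}\le Ct^{-1/2}\|f\|_1$. As $Y_t$ is a positive
measure, $(S_1)$ follows.

Assume $(S_p)$, and put $s_0=\tau/2$. Apply the inequalities of Burkholder and
Minkowski to (\ref{mart}) on $[s_0,t]$. Then use $(S_p)$ for the functions
$u_s^2$, and Lemma \ref{energy}:
\begin{align*}
\nm{\ip{Y_t,f}}_{2p}
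&\le\|u_{s_0}\|_\infty\,\nm{\ip{Y_{s_0},1}}_{2p}
+C\Big(\int_{s_0}^t\nm{\ip{Y_s,u_s^2}}_p\,ds\Big)^{1/2}\\
&\le C\|u_{s_0}\|_\infty+C\Big(\int_{s_0}^t\|u_s\|_2^2\,ds\Big)^{1/2}
\le C\|f\|_{-1}.
\end{align*}
This is the lemma for $2p$, and by (\ref{norms}) it implies $(S_{2p})$. So the
lemma holds for $p=2,4,8,\dots$, and hence for all $p$. \qed

Put $Y^r(t,x)=\ip{Y_t,h_{x,r}}$. Since $h_{x,r}=\int\delta_{x+rz}h(z)dz$, Lemma
\ref{moment} and (\ref{norms}) give
\begin{equation}\label{space}
\nm{Y^r(t,x)-Y^{r'}(t,y)}_p\le C\big(|x-y|+|r-r'|\big)^{1/2},
\qquad\tau\le t\le T .
\end{equation}
Define the predictable random field
\[
X(t,x)=\liminf_{n\to\infty}\ip{X_t,h_{x,1/n}} .
\]
It is a density of $X_t$ whenever $X_t$ has one, and it is the continuous
density whenever there is a continuous one.

\begin{thm}\label{density}
For each $t>0$, $X_t(dx)=X(t,x)dx$ a.s. The field $X(t,x)$ solves (\ref{spde})
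in the sense of Theorem \ref{main} ii).
\end{thm}
Proof: By (\ref{space}), as $r\to0$, $Y^r(t,x)$ converges in every $L^p(\PP^w)$,
uniformly in $x$, to a limit $Y(t,x)$. For $g\in C_c(\RR)$, the integral
$\int g(x)Y^r(t,x)dx$ tends to $\ip{Y_t,g}$ pathwise. Hence
\begin{equation}\label{ident}
\ip{Y_t,g}=\int g(x)Y(t,x)dx\qquad\PP^w\mbox{-a.s.}
\end{equation}
Taking $g\in\cD$, we see that $Y_t$ is absolutely continuous $\PP^w$-a.s., for
almost every $w$. By (\ref{defY}), $X_t$ is absolutely continuous a.s.

By Fubini's theorem, $J_s\phi=\sqrt{X(s,\cdot)}\,\phi$ is now an admissible choice
in Lemma \ref{noise}. For the pair $(W,B)$ which this choice provides,
(\ref{rep}) reads
\[
\ip{X_t,\phi}=\ip{\mu,\phi}+\int_0^t\ip{X_s,L\phi}ds
+\int_0^t\ip{X_s,\sigma_1\phi'}dW_s
+\int_0^t\!\!\int_\RR\sqrt{X(s,x)}\,\phi(x)B(ds\,dx).
\]
This is (\ref{spde}). \qed

\section{H\"older continuity}

We keep the Brownian motion $W$ used in (\ref{defY}), and the process $Y$ and
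laws $\PP^w$ built from it. The increments in space are already controlled by
(\ref{space}). Lemma \ref{moment} controls the increments in time too.

\medskip\noindent
{\em End of the proof of Theorem \ref{main}:} Let $\tau\le s<t\le T$ and $p\ge2$.
Take $r=(t-s)^{1/2}$ and $g=h_{x,r}$. Write
$A_\ell g=(\alpha g')'+(\beta-\alpha')g'+\gamma g$. Then (\ref{norms}) gives
\[
\|A_\ell g\|_{-1}\le C(\|g\|_2+\|g'\|_2)\le Cr^{-3/2},\qquad
\|g^2\|_{-1}\le\|g\|_2^2\le Cr^{-1}.
\]
By (\ref{mpY}), Burkholder's inequality and Lemma \ref{moment},
\begin{align*}
\nm{Y^r(t,x)-Y^r(s,x)}_p
&\le\int_s^t\nm{\ip{Y_\ell,A_\ell g}}_p\,d\ell
+C\Big(\int_s^t\nm{\ip{Y_\ell,g^2}}_{p/2}\,d\ell\Big)^{1/2}\\
&\le Cr^2r^{-3/2}+C(r^2r^{-1})^{1/2}\le Cr^{1/2}.
\end{align*}
Combining this with (\ref{space}), in which we let $r'\to0$, we get
\[
\nm{Y(t,x)-Y(s,y)}_p\le C\big(|t-s|^{1/4}+|x-y|^{1/2}\big),
\qquad s,t\in[\tau,T],\quad x,y\in\RR .
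\]
Here $p$ and $\tau$ are arbitrary. By Kolmogorov's criterion
\cite[Theorem 1.4.1]{K}, $Y(t,x)$ has a version which is locally H\"older
continuous on $(0,T]\times\RR$, with all indices below $\frac14$ in $t$ and below
$\frac12$ in $x$. Both sides of (\ref{ident}) are then continuous in $t$. So
$\PP^w$-a.s.\ this version is the density of $Y_t$ for all $t\in(0,T]$ at once.

Having such a density is a Borel property of the path of $Y$, because it amounts
to local H\"older bounds on $Y^{1/n}$ which are uniform in $n$. Integrating over
$w$, we conclude that it holds $\PP$-a.s. By (\ref{defY}), $X_t$ then has the
density
\[
X(t,x)=\frac{Y(t,\psi_{W_t}(x))}{\rho(\psi_{W_t}(x))}\,\psi_{W_t}'(x),
\qquad0<t\le T .
\]
The functions $\psi_\theta(x)$ and $\psi'_\theta(x)$ are locally Lipschitz in
$(\theta,x)$, and $W$ is H\"older continuous with every index below $\frac12$.
Hence $X(t,x)$ has all indices below $\frac12$ in $x$ and all indices below
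$\frac14$ in $t$.

Since $T$ is arbitrary, this and Theorem \ref{density} prove ii) and the first
assertion of iii). If $\mu$ is finite, then $X(t,\cdot)$ a.s.\ has compact support
by Corollary \ref{compact}, so its H\"older norm on $\RR$ is finite. Part i) is
Corollary \ref{sing}. \qed

\begin{rem}\label{infinite}{\rm
The last assertion of iii) can fail for infinite $\mu$, even under the additional
assumptions of \cite{LMX}. (The final moment estimate of \cite{LMX} also uses
$\mu(\RR)<\infty$.) Take $b=\sigma_1=0$ and $\sigma_2=1$, so that $X$ is
super-Brownian motion, and let $\mu(dx)=(1+x^2)^{-1/2}dx$. This density is bounded
and belongs to $H^1_p$ for all $p\ge2$. The measure $X_t$ is a sum of clusters
rooted at the points of a Poisson process with intensity $2\mu/t$; see
\cite[Section II.7]{P}. There are infinitely many clusters, and seen from their
roots they are independent and identically distributed. The mass which a cluster
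places within distance $1$ of its root is an unbounded random variable. Indeed,
under the canonical measure and given a nonzero state at time $t/2$, its law is
infinitely divisible and nondegenerate. Therefore $\sup_xX(t,x)=\infty$ a.s.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar (2025). A stochastic flow
approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport
noise. arXiv:2511.12692.

\bibitem{BF} H. Brezis and A. Friedman (1983). Nonlinear parabolic equations
involving measures as initial conditions. {\em J. Math. Pures Appl.} {\bf 62},
73--97.

\bibitem{CHY} Z. Cheng, J. Hong and D. Yao (2025). Occupation times for
superprocesses in random environments. arXiv:2511.04535.

\bibitem{DZ} G. Da Prato and J. Zabczyk (1992). {\em Stochastic Equations in
Infinite Dimensions.} Cambridge University Press.

\bibitem{DH} D. A. Dawson and K. J. Hochberg (1979). The carrying dimension of a
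stochastic measure diffusion. {\em Ann. Probab.} {\bf 7}, 693--703.

\bibitem{DVW} D. A. Dawson, J. Vaillancourt and H. Wang (2000). Stochastic partial
differential equations for a class of interacting measure-valued diffusions.
{\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 36}, 167--180.

\bibitem{D} H. Doss (1977). Liens entre \'equations diff\'erentielles
stochastiques et ordinaires. {\em Ann. Inst. H. Poincar\'e Sect. B} {\bf 13},
99--125.

\bibitem{F} A. Friedman (1964). {\em Partial Differential Equations of Parabolic
Type.} Prentice-Hall.

\bibitem{HX} J. Hong and J. Xiong (2024). Stochastic partial differential
equations for superprocesses in random environments. arXiv:2403.03638.

\bibitem{HLN} Y. Hu, F. Lu and D. Nualart (2013). H\"older continuity of the
solutions for a class of nonlinear SPDE's arising from one dimensional
superprocesses. {\em Probab. Theory Related Fields} {\bf 156}, 27--49.
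arXiv:1105.1480.

\bibitem{I} I. Iscoe (1988). On the supports of measure-valued critical branching
Brownian motion. {\em Ann. Probab.} {\bf 16}, 200--221.

\bibitem{KS} N. Konno and T. Shiga (1988). Stochastic partial differential
equations for some measure-valued diffusions. {\em Probab. Theory Related Fields}
{\bf 79}, 201--225.

\bibitem{K} H. Kunita (1990). {\em Stochastic Flows and Stochastic Differential
Equations.} Cambridge University Press.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'ceva (1968).
{\em Linear and Quasi-linear Equations of Parabolic Type.} American Mathematical
Society.

\bibitem{LMX} K. Lee, C. Mueller and J. Xiong (2006). Some properties for
superprocess under a stochastic flow. arXiv:math/0606761. We refer to this version.
Journal version: {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 45} (2009),
477--490.

\bibitem{LWXZ} Z. Li, H. Wang, J. Xiong and X. Zhou (2012). Joint continuity of the
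solutions to a class of nonlinear SPDEs. {\em Probab. Theory Related Fields}
{\bf 153}, 441--469.

\bibitem{P} E. Perkins (2002). Dawson--Watanabe superprocesses and measure-valued
diffusions. In {\em Lecture Notes in Math.} {\bf 1781}. Springer.

\bibitem{SA} G. Skoulakis and R. J. Adler (2001). Superprocesses over a stochastic
flow. {\em Ann. Appl. Probab.} {\bf 11}, 488--543.

\bibitem{S} H. J. Sussmann (1978). On the gap between deterministic and stochastic
ordinary differential equations. {\em Ann. Probab.} {\bf 6}, 19--41.

\bibitem{W} H. Wang (1998). A class of measure-valued branching diffusions in a
random medium. {\em Stochastic Anal. Appl.} {\bf 16}, 753--786.

\bibitem{X} J. Xiong (2004). Long-term behavior for superprocesses over a
stochastic flow. {\em Electron. Comm. Probab.} {\bf 9}, 36--52.

\end{thebibliography}

\end{document}
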